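\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\fa}{f^{\mathrm{app}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pen}{Pen}

\begin{document}

\title[An obstruction to inviscid damping]{An obstruction to inviscid damping near Couette flow\\ in every Sobolev space}
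\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 2D Euler equation near the Couette flow in the infinite channel. For every $s$ we construct a smooth, compactly supported perturbation of the vorticity, arbitrarily small in $H^s$, whose velocity is bounded below in $L^2$ by a fixed constant for as long as the vorticity stays away from the walls. Hence either the velocity never decays, or vorticity is carried from the center of the channel to a thin neighborhood of a wall. In a channel, non-decaying perturbations were known only for $s<3/2$, and above this threshold there are no small traveling waves. The obstruction found here is created by the evolution itself, through the instability of a stretched filament.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

We consider an ideal incompressible fluid in the channel $D:=\R\times(-1,1)$, with velocity $(y,0)+u$ and vorticity $-1+\omega$. The perturbation of the Couette flow $(y,0)$ solves
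\begin{equation}\label{euler}
\pa_t\omega+y\pa_x\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}\omega,\qquad \omega|_{t=0}=\omega_0,
\end{equation}
where $\Delta^{-1}$ is taken with Dirichlet conditions. Data in $C_c^\infty(D)$ give global smooth solutions. In the linearized problem $u$ decays, which is known as \emph{inviscid damping}. A basic question is how much regularity is needed for this decay to survive the nonlinearity.

For flows that are periodic in $x$, Bedrossian--Masmoudi \cite{BM} proved nonlinear inviscid damping for small Gevrey data on $\T\times\R$. Ionescu--Jia \cite{IJ} treated the periodic channel. In their theorem the vorticity stays away from the walls, and the vertical velocity is small and integrable in time. See \cite{IJ2,MZ} for monotone shears and \cite{HIZ} for vorticity that reaches the boundary. Deng--Masmoudi \cite{DM} showed that the Gevrey requirement is sharp for the control of the vorticity. Their instability takes place on a finite time interval and does not prevent the velocity from decaying.

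Actual failure of damping in these geometries has been tied to low regularity. Lin--Zeng \cite{LZ} built steady cat's eyes arbitrarily close to Couette in $H^s$, $s<3/2$, and excluded nontrivial traveling waves for $s>3/2$. Castro--Lear \cite{CL} obtained smooth traveling waves with speed of order one, again for $s<3/2$. In the infinite channel, Guo--Luo--Qin \cite{GLQ} found the same threshold for steady states and traveling waves.

Recently, Guo--Luo \cite{GL} proved that in $D$ every integrable $\omega_0\ge0$ that is small in $L^\infty$ damps. They also used the Hamiltonian to produce open sets of data that do not damp, and their examples are small in $H^s$ only for $s<3/2$. In the whole plane they showed that no nonzero $\omega_0\le0$ with finite second moment damps, because the logarithmic interaction confines the vorticity. In a channel the interaction is exponentially screened and this argument is lost.

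It is therefore natural to ask whether $3/2$ is the threshold for the dynamics in a channel, or only for the invariant structures. Our main result is that there is an obstruction to damping at every Sobolev regularity.

\begin{theorem}\label{main}
For any $s\ge0$ and $0<\ep<1/2$ there exist $c>0$ and $\omega_0\in C_c^\infty(D)$ with
\[
\omega_0\le0,\qquad \supp\omega_0\subset[-\ep,\ep]^2,\qquad \|\omega_0\|_{H^s(D)}<\ep,
\]
such that the following holds. Let $T_\ep\in(0,\infty]$ be the first time at which the support of the solution of \eqref{euler} meets $\{|y|\ge1-\ep\}$. Then
\[
\|u(t)\|_{L^2(D)}\ge c\quad\text{and}\quad\|u_2(t)\|_{L^\infty(D)}\ge c\qquad\text{for all }0\le t<T_\ep.
\]
\end{theorem}

Thus, either the velocity does not tend to zero along any sequence of times, or vorticity travels from the center line to within $\ep$ of a wall. In both cases
\[
\int_0^\infty\|u_2(t)\|_{L^\infty}\,dt\ge1-2\ep.
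\]
In particular, the conclusion of \cite{IJ} has no Sobolev counterpart in $D$, even if one gives up all rates and all bounds on the vorticity and asks only for confinement and $\liminf\|u(t)\|_{L^2}=0$.

The theorem is a dichotomy, and we do not decide it. We expect that $T_\ep=\infty$, but we have not proved this. The distance to the walls enters the proof only through the bound \eqref{wall}. The proof also uses that the channel is infinite, and it says nothing about the periodic problem.

Theorem \ref{main} will follow from Theorems \ref{criterion}, \ref{distance} and \ref{gap}.

Several of the ideas come from elsewhere. The analogy between thin vorticity layers in shear and the Vlasov equation is developed in \cite{BdCY}, and the effect of a background shear on the stability of a strip was studied in \cite{Dr}. We describe the vorticity by a family of material graphs, as in \cite{CL}, and estimate them in analytic norms, in the spirit of \cite{BP,Gre}. The least action problem of Section \ref{s:flow} is of the type used to reconstruct the early universe \cite{Pe,BFH}. Concave envelopes in mass coordinates come from sticky particle dynamics \cite{BG}, and the adaptive choice of clusters is inspired by Graf's function in $N$-body scattering \cite{Graf}.

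\subsection{Sketch of the proof}
Think of $f=-\omega\ge0$ as a mass density and of $y$ as a horizontal velocity. Then $u_2$ is an attractive force of range one. The shear stretches a small blob into a long thin filament near $y=x/t$, which behaves like an expanding self-gravitating gas. A modulation of high frequency along the filament grows like $t^p$, and $p$ is as large as we wish. We let a seed that is tiny in $H^s$ grow until a time $t_1$ at which it has reversed the expansion inside each wavelength.

After $t_1$ we cannot follow the solution, and we use only its sign, its $L^\infty$ bound and its energy. The energy is $K-W$, where $K=\frac12\int y^2f$ and $W=\frac12\|u\|_{L^2}^2$. So a lower bound for $W(T)$ is the same as a lower bound for $K(T)$.

The momentum carried by the mass on one side of a cut can only be lost through the attraction across the cut. We choose the cut at each time by a maximum principle, so that this attraction is no larger than in a one-dimensional comparison flow. The comparison flow starts at $t_1$ from the filament with the modulation removed, and it ends at $T$ with essentially the true distribution of velocities. It conserves its own energy. This gives a lower bound for $K(T)$ that is uniform in $T$, and the growing modulation makes it exceed $K-W$.

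\subsection{Organization}
Section \ref{s:form} fixes the notation and defines the solution. Section \ref{s:lower} contains the lower bound for $W$. In Section \ref{s:curves} we write the equations for the filament, and in Section \ref{s:growth} we follow the unstable mode. The main theorem is proved in Section \ref{s:main}. Two kernel estimates are left to the Appendix.

\section{Formulation of the problem}\label{s:form}

\subsection{The Green function and the energy}
We write $\bx=(x,y)$, $f=-\omega$, $\phi=(-\Delta)^{-1}f$ and $u=(-\pa_y\phi,\pa_x\phi)$. The Green function of $-\Delta$ is $G(x-x';y,y')$, where
\[
G(x;y,y')=\sum_{n\ge1}\frac{e^{-n\pi|x|/2}}{n\pi}\sin\frac{n\pi(y+1)}2\sin\frac{n\pi(y'+1)}2=G^-(x,y-y')+G^+(x,y+y')
\]
and
\[
G^\pm(x,Y)=\pm\frac1{4\pi}\log\frac{\cosh(\pi x/2)\pm\cos(\pi Y/2)}{\cosh(\pi x/2)+1}.
\]
Let $U(x)=G(x;0,0)$. Its Fourier transform is $\tanh\eta/(2\eta)$. For $x>0$ the function $k(x)=-U'(x)=1/(4\sinh(\pi x/2))$ is convex and decreasing.

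For $0<q<1$ the sum $\sum q^n\sin^2n\vartheta$ is maximal at $\vartheta=\pi/2$, by the formula for the Poisson kernel. Hence Cauchy--Schwarz gives
\begin{equation}\label{sharp}
|\pa_xG(x;y,y')|\le k(|x|),\qquad 0\le G\le U.
\end{equation}
From the explicit formulas,
\begin{align}
|\pa_xG|+|\pa_YG^-|+|\pa_YG^+|&\lesssim e^{-|x-x'|}|\bx-\bx'|^{-1},\label{sing}\\
|\pa_YG^+|&\le C_\ep e^{-|x-x'|}\qquad\text{if }|y|,|y'|\le1-\ep.\label{wall}
\end{align}
Finally, set
\[
K=\frac12\int y^2f,\qquad W=\frac12\int f\phi=\frac12\|u\|_{L^2}^2.
\]
Both have time derivative $\int yf\,\pa_x\phi$, so $K-W$ is conserved.

\subsection{The parameters and the profile}\label{s:par}
We may assume that $s\ge4$ is an integer. Let $N=s+100$. We first choose $p>2Ns$ large, and then $\delta>0$ small. We put
\begin{gather*}
\mu=p(p+1),\qquad a=\delta^N,\qquad \Gamma=a\delta,\qquad \kappa=2\mu/\Gamma,\qquad L=\kappa\delta^{5/4},\qquad\Lambda=\kappa^{3/5},\\
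t_0=\mu\kappa\delta,\qquad t_1=\kappa\delta^{1/2},\qquad W_0=\delta\Gamma^2/t_1=2\mu\delta^{1/2}\Gamma\kappa^{-2}.
\end{gather*}
Constants $C$, and those implied by $\lesssim$ and $O(\cdot)$, do not depend on $p$ or $\delta$. Constants $C_p$ may depend on $p$.

Fix $F\in C_c^\infty(-1,1)$ with $0\le F\le1$ and $\int F=1$. Fix an even $\chi\ge0$, supported in $[-1,1]$, with $\chi(0)=1$ and $0\le\hat\chi(\eta)\lesssim e^{-c|\eta|^{1/2}}$. The convolution square of an even Gevrey bump will do. Let
\[
Z=5\Big/\int\chi,\qquad\theta=Z/p,\qquad \chi_0(\zeta)=\chi(\zeta/\kappa\delta),\qquad\chi_1(\zeta)=\chi(\zeta/L).
\]
We use the time $\tau=\log t$, with $\tau_j=\log t_j$. Let $\alpha(\tau)$ solve $\alpha''+\alpha'=\mu\alpha$ with $\alpha'(\tau_0)=0$ and $\alpha(\tau_1)=\theta$. The characteristic exponents are $p$ and $-p-1$, so on $[\tau_0,\tau_1]$
\begin{equation}\label{alpha}
0<\alpha\le2\theta e^{-p(\tau_1-\tau)},\qquad0\le\alpha'\le p\alpha,\qquad\alpha'(\tau_1)=Z(1+O(\delta)).
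\end{equation}
Our solution is the one that satisfies, at time $t_0$,
\begin{equation}\label{data}
f(t_0,x,y)=aF\Big(\frac{x-t_0y}\delta\Big)\gamma_0\Big(\frac{\kappa x}{t_0}\Big),\qquad\gamma_0(\zeta)=\chi_0(\zeta)+\alpha(\tau_0)\chi_1(\zeta)\cos\zeta.
\end{equation}
It satisfies $0\le f\le2a$ at all times, and we take $\omega_0=-f(0)$.

\section{A lower bound for the energy of the velocity}\label{s:lower}

In this section $f$ is any smooth compactly supported solution with $0\le f\le2a$.

\subsection{Mass coordinates}
Let $M=\int f$. For a measurable set $A\subset D$ we write $m(A)=\int_Af$ and
\[
q[A]=-\int_Axf,\qquad P[A]=-\int_Ayf,\qquad\cD[A]=-\int_Au_1f.
\]
If $A$ moves with the fluid, then $\frac d{dt}q[A]=P[A]+\cD[A]$ and $\frac d{dt}P[A]=-\int_Au_2f$.

Let $A_m=\{x<x_m\}$ have mass $m\in[0,M]$. We abbreviate $q(m)=q[A_m]$, and similarly for the other functionals. Up to sets of zero mass, $A_m$ is the unique maximizer of $q[A]$ among sets of mass $m$. Consequently $\pa_tq(m)=P(m)+\cD(m)$, and this is continuous in $(m,t)$. We let $\bar y=-\pa_mP$.

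Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(0,M)$. We call $X\in L^2(0,M)$ \emph{$\sigma$-spread} if $X(m')-X(m)\ge\sigma(m'-m)$ for $m'>m$. For such $X$ we define
\[
\cW[X]=\iint_{m<m'}U(X(m')-X(m)),\qquad q_X(m)=-\int_0^mX,\qquad\Phi=q-q_X.
\]
The least concave majorant of $\Phi$ is denoted by $\Phi^c$. The \emph{penalty} of $A$ relative to $X$ is
\[
\Pen[A]=\Phi^c(m(A))-q[A]+q_X(m(A))\ge0.
\]
Its vanishing means that, seen from the cut between $A$ and $A^c$, the fluid is at least as spread out as $X$.

\begin{theorem}\label{criterion}
Let $X_0$ be $\frac{t_1}{2\Gamma}$-spread with $|X_0|\le3\delta t_1$. Let $\xi$ be nondecreasing on $[0,M]$, with $|\xi|\le3\delta$ and $\|\xi-X_0/t_1\|^2\le W_0$. Suppose that $T>t_1$ and that $\supp f(t)\subset\{|y|\le1-\ep\}$ for $t_1\le t\le T$. Then
\[
W(T)\ge W(t_1)-\cW[X_0]-\Theta-\int\Pen(m)\,d\xi(m)-C\delta W_0,
\]
where $\Theta=K-\langle\bar y,\xi\rangle+\frac12\|\xi\|^2$ and the penalty relative to $X_0$ are evaluated at time $t_1$. The constant $C$ depends only on $\ep$.
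\end{theorem}

The hypotheses imply $M\le12\Gamma\delta$. We will use the function
\begin{equation}\label{rho}
\rho(t)=\Big(\frac{t_1}{2\Gamma}+\frac{t-t_1}a\Big)^{-1}\le1,\qquad\text{for which}\qquad\int_{t_1}^\infty\rho^2\,dt=\frac{2W_0}{\delta^2}.
\end{equation}

\subsection{The comparison flow}\label{s:flow}
Let $k_a$ be equal to $k$ on $[a,\infty)$ and to the tangent line of $k$ at $a$ on $(-\infty,a]$. Define $\cW_a$ like $\cW$, with $U$ replaced by $\int_x^\infty k_a$. Then $\cW_a\ge0$ is convex on $L^2(0,M)$, its gradient is Lipschitz, and $\cW_a\le\cW$ on increasing functions.

\begin{lemma}\label{flow}
Let $V_T$ be $\frac1a$-spread. There is $X\in C^2([t_1,T];L^2)$ with $X(t_1)=X_0$ and $\dot X(T)=V_T$ such that $X(t)$ is $\frac1{\rho(t)}$-spread, $\frac12\|\dot X\|^2-\cW_a[X]$ is constant, and
\[
\pa_t^2q_X(m)=-\cT(m),\qquad\cT(m):=\iint_{m_1<m<m_2}k_a(X(m_2)-X(m_1)).
\]
Moreover, $0\le\cT\lesssim\rho^2$ and $\cW_a[X]\lesssim M\rho$.
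\end{lemma}

\begin{proof}
Minimize the convex and coercive functional $\int_{t_1}^T(\frac12\|\dot X\|^2+\cW_a[X])\,dt-\langle V_T,X(T)\rangle$ subject to $X(t_1)=X_0$. The minimizer satisfies $\dot X(T)=V_T$ and
\[
\ddot X(m)=\int_m^Mk_a(X(m')-X(m))\,dm'-\int_0^mk_a(X(m)-X(m'))\,dm'.
\]
This gives the conservation law and the equation for $q_X$.

Fix $h>0$ and let $n(m)=h/\rho-X(m+h)+X(m)$ on $(0,M-h)$. Then $n\le0$ at $t_1$ and $\dot n\le0$ at $T$. Subtract the equations at $m$ and $m+h$, translating $m'$ by $h$ in the second one. The two integrals over the leftover intervals of length $h$ have a favorable sign, since $k_a\ge0$. Since $k_a$ is decreasing, we obtain
\[
\ddot n(m)\ge\int_0^{M-h}\mathsf c(m,m')\,(n(m)-n(m'))\,dm'
\]
with a bounded symmetric $\mathsf c\ge0$. Hence $\int n_+\ddot n\,dm\ge0$. Integrating by parts in time gives $\iint|\pa_tn_+|^2\le0$, so $n\le0$. The last two bounds follow because $xk(x)$ and $U$ are integrable on $(0,\infty)$.
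\end{proof}

\subsection{The force across a cut}
Here the time is fixed and the penalty is taken relative to $X(t)$. We write $f'=f(\bx')$.

\begin{lemma}\label{cut}
Let $A$ have mass $m_*\in(0,M)$, and put $r=\Pen[A]$ and $e_A=a^{1/2}(\rho^2+r)$. Let $0\le\cK(\bx,\bx')\lesssim e^{-|x-x'|}|\bx-\bx'|^{-1}$.
\begin{enumerate}
\item[(i)] If also $\cK\le k_*(|x-x'|)$, with $k_*$ convex and nonincreasing on $(0,\infty)$, then
\[
\iint_{A\times A^c}\cK ff'\le\iint_{m<m_*<m'}k_*(X(m')-X(m))+Ce_A.
\]
\item[(ii)] $\iint_{(A\triangle A_{m_*})\times D}\cK ff'\lesssim e_A$.
\item[(iii)] If $r=0$, then $\int_{A^c}e^{-|x-x'|}f'\lesssim\rho$ for $f$-almost every $\bx\in A$. The same holds with $A$ and $A^c$ exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $-c_0$ be a supergradient of $\Phi^c$ at $m_*$, let $\hat X=X+c_0$, and choose $c$ between the one-sided limits of $\hat X$ at $m_*$. Let $B$ have mass $n$. Using $\Pen[A\cup B]\ge0$ or $\Pen[A\setminus B]\ge0$, and the concavity of $\Phi^c$, we get
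\begin{align}
\int_Bxf&\ge\int_{m_*}^{m_*+n}\hat X-r\ge nc+\frac{n^2}{2\rho}-r&&\text{if }B\subset A^c,\label{right}\\
\int_Bxf&\le\int_{m_*-n}^{m_*}\hat X+r\le nc-\frac{n^2}{2\rho}+r&&\text{if }B\subset A.\label{left}
\end{align}
Put $n_0=(2\rho r)^{1/2}$. By \eqref{right}, for $R\ge0$,
\[
m(A^c\cap\{x\le c+R\})\le2\rho R+n_0,\qquad\int_{A^c}(c-x)_+f\le r.
\]
The mirror statements hold for $A$. This proves (iii).

On a set of mass $n$ we have $\int|\bx-\bx'|^{-1}f'\lesssim(an)^{1/2}$, because $f\le2a$. Summing over unit windows in $x'$,
\begin{equation}\label{field}
\int_{A^c}\cK f'\lesssim a^{1/2}\big(n_0+\rho+\rho(x-c)_+\big)^{1/2},\qquad\int_A\cK f'\lesssim a^{1/2}\big(n_0+\rho+\rho(c-x)_+\big)^{1/2}.
\end{equation}
The same bounds hold with the arguments of $\cK$ exchanged. Let $E$ have mass at most $2n_0$, and suppose that $\int_E(x-c)_+f\le3r$, respectively $\int_E(c-x)_+f\le3r$. By Cauchy--Schwarz and Young, the integral against $f$ over $E$ of the corresponding bound in \eqref{field} is at most
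\begin{equation}\label{small}
Ca^{1/2}(n_0^{3/2}+n_0\rho^{1/2})\lesssim a^{1/2}\big((\rho r)^{3/4}+\rho r^{1/2}\big)\lesssim e_A.
\end{equation}

For (ii), write $A_{m_*}=\{x<x_*\}$. The sets $A_{m_*}\setminus A$ and $A\setminus A_{m_*}$ have the same mass $n$. Applying \eqref{right} and \eqref{left} to them gives $n|x_*-c|+n^2/2\rho\le r$. Also, $E=A\triangle A_{m_*}$ satisfies $\int_E|x-x_*|f=q(m_*)-q[A]\le r$. Thus $m(E)\le2n_0$ and $\int_E|x-c|f\le3r$, and \eqref{small} applies.

For (i), discard the leftmost mass $n_0$ of $A^c$ and the rightmost mass $n_0$ of $A$ (everything, if there is less). By \eqref{small}, the pairs involving them contribute $O(e_A)$. Let $x_+(n)$ be the increasing rearrangement of $x$ on $A^c$. By \eqref{right},
\[
\frac1n\int_{n_0}^{n_0+n}x_+\ge\frac1{n_0+n}\int_0^{n_0+n}x_+\ge\frac1n\int_{m_*}^{m_*+n}\hat X+\frac{n_0}{2\rho}-\frac r{n_0+n}\ge\frac1n\int_{m_*}^{m_*+n}\hat X.
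\]
The mirror inequality holds for what remains of $A$. In particular the two remaining parts lie on opposite sides of $c$.

Now suppose that $x_1$ is nondecreasing and that $\int_0^nx_1\ge\int_0^nx_2$ for all $n$. Then $\int\psi(x_1)\le\int\psi(x_2)$ for every convex nonincreasing $\psi$. Indeed, $\psi(x_1)-\psi(x_2)\le-|\psi'(x_1)|(x_1-x_2)$, and $|\psi'(x_1)|$ is nonincreasing. We apply this in each of the two variables, approximating $k_*$ from below by Lipschitz functions, and obtain (i).
\end{proof}

\subsection{The comparison principle}
Let $\beta=a^{1/5}$, $b(m)=m(M-m)/2$ and $P_X=\pa_tq_X$. For a constant $\lambda>0$ define
\[
J(t)=\max_A\big\{P[A]-P_X(m(A))-\lambda b(m(A))-\beta\Pen[A]\big\}.
\]
The maximum is attained, since for fixed mass the optimal set has the form $\{y+\beta x<\text{const}\}$.

\begin{proposition}\label{comparison}
There is $\lambda=\lambda(\ep)$ such that $J(t_1)\le J(T)+C\beta\int_{t_1}^T\rho^2\,dt$.
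\end{proposition}

\begin{proof}
The function $J$ is Lipschitz. It suffices to bound its lower right derivative from below by $-C\beta\rho^2$. Fix $t$, take a maximizer $A$ and let it move with the fluid. Put $m_*=m(A)$ and $r=\Pen[A]$. If $m_*\in\{0,M\}$, the expression being maximized is constant in time. So let $0<m_*<M$.

\emph{The momentum.} Since $\pa_xG$ is antisymmetric, only pairs in $A\times A^c$ contribute to $\int_Au_2f$. We use \eqref{sharp} and Lemma \ref{cut}(i) with $k_*=k$. The difference $k-k_a$ is nonincreasing and vanishes beyond $a$, so replacing $k$ by $k_a$ costs at most $\rho^2\int_0^axk\lesssim a\rho^2$. Hence
\begin{equation}\label{momentum}
\frac d{dt}\big(P[A]-P_X(m_*)\big)=\cT(m_*)-\int_Au_2f\ge-Ce_A.
\end{equation}

\emph{The penalty.} The number $\Phi^c(m_*)$ is the maximum of $c_-\Phi(m_-)+c_+\Phi(m_+)$ over all convex combinations $m_*=c_-m_-+c_+m_+$ with $m_-\le m_+$. By compactness, its upper right derivative is at most $c_-\pa_t\Phi(m_-)+c_+\pa_t\Phi(m_+)$ for some optimal combination. We may assume $c_\pm>0$, allowing $m_-=m_+=m_*$. Then $\Pen(m_\pm)=0$. Put $h_\pm=|m_\pm-m_*|$, and for a functional $H$ write
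\[
[H]=c_-H(m_-)+c_+H(m_+)-H[A].
\]
The upper right derivative of $\Pen[A]$ is at most $[P-P_X]+[\cD]$. Comparing $A$ with $A_{m_\pm}$ in the definition of $J$, and using $[b]=-h_-h_+/2$, we get
\begin{equation}\label{opening}
[P-P_X]\le-\beta r-\tfrac\lambda2h_-h_+.
\end{equation}

\emph{The drift.} Let $d(\bx)=\int\pa_YG^+(x-x',y+y')f'$. Since $\pa_YG^-$ is antisymmetric,
\[
\cD[A]=\int_Ad\,f+\iint_{A\times A^c}\pa_YG^-ff'.
\]
Lemma \ref{cut}(i) with $k_*=Ce^{-x}/x$ shows that the last term is $O(\rho^2+e_A)$. The same terms for $A_{m_\pm}$ are $O(\rho^2)$. By Lemma \ref{cut}(ii), we may replace $A$ by $A_{m_*}$ in the first term with an error $O(e_A)$.

By \eqref{wall} and Lemma \ref{cut}(iii) at $m_\pm$, we have $|d|\lesssim h_-+h_++\rho$ on $A_{m_+}\setminus A_{m_-}$. Moreover $c_+h_+=c_-h_-=h_-h_+/(h_-+h_+)\le(h_-h_+)^{1/2}$ unless $h_\pm=0$. Therefore
\[
\Big|c_+\int_{A_{m_+}\setminus A_{m_*}}d\,f-c_-\int_{A_{m_*}\setminus A_{m_-}}d\,f\Big|\lesssim h_-h_++\rho^2.
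\]
Altogether, with $C_0=C_0(\ep)$,
\begin{equation}\label{drift}
[\cD]\le C_0(h_-h_++\rho^2+a^{1/2}r).
\end{equation}

Take $\lambda=2C_0$. By \eqref{momentum}, \eqref{opening} and \eqref{drift}, the lower right derivative of $J$ is at least
\[
\beta^2r-Ca^{1/2}(\rho^2+r)-C_0\beta(\rho^2+a^{1/2}r)\ge-C\beta\rho^2,
\]
because $\beta^2=a^{2/5}$ is much larger than $a^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}
Let $y^*(m)$ be the increasing rearrangement of $y$ with respect to $f(T)$. Then $\|y^*\|^2=2K(T)$, and $P^*(m):=-\int_0^my^*$ is the maximum of $P[A]$ over sets of mass $m$ at time $T$. Put $\ell(m)=m-M/2=-b'(m)$, $\lambda_1=\lambda+1/a$ and $\mathsf h=X_0/t_1$.

We write $V=\dot X+\lambda\ell$, and we choose the final velocity in Lemma \ref{flow} by
\[
-\int_0^mV(T)=\lambda_1b+(P^*-\lambda_1b)^c.
\]
Then $\dot X(T)$ is $\frac1a$-spread and $J(T)\le0$.

\emph{The final time.} We have $V(T)=y^*$ outside a union of disjoint intervals $I$. On each $I$, the function $V(T)$ is affine with slope $\lambda_1$ and has the same mean as $y^*$. Hence $\|V(T)\|^2\le\|y^*\|^2+\sum\lambda_1^2|I|^3/12$. On each $I$ the function $\mathsf h-V(T)$ is $\frac1{4\Gamma}$-spread, so $|I|^3\lesssim\Gamma^2\|\mathsf h-V(T)\|_{L^2(I)}^2$. As $\lambda_1\Gamma\le2\delta$, we find
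\begin{equation}\label{e1}
K(T)\ge\tfrac12\|V(T)\|^2-C\delta^2\|V(T)-\mathsf h\|^2.
\end{equation}

\emph{The comparison flow.} For nondecreasing $Y$, Lemma \ref{flow} and \eqref{rho} give
\[
0\le\langle\dot X(t_1)-\dot X(T),Y\rangle=\iint\cT\,dY\,dt\lesssim\delta^{-2}W_0\,\operatorname{osc}Y.
\]
We use this for $Y=\ell$ and $Y=\mathsf h$. We combine it with the conservation law and with $0\le\cW_a[X(T)]\lesssim W_0$, and obtain
\begin{align}
\tfrac12\|V(T)\|^2&\ge\tfrac12\|V(t_1)\|^2-\cW[X_0]-CaW_0,\label{e2}\\
\|V(T)-\mathsf h\|^2&\le\|V(t_1)-\mathsf h\|^2+CW_0/\delta.\label{e3}
\end{align}

\emph{The initial time.} By Proposition \ref{comparison}, at time $t_1$
\[
P(m)\le P_X(m)+\lambda b(m)+\beta\Pen(m)+C\beta\delta^{-2}W_0\qquad\text{for all }m.
\]
The functions $P$ and $P_X+\lambda b$ agree at $m=0$. They also agree at $m=M$, because both total momenta are conserved and they coincide at time $T$. Integrating against $d\xi$, we get $\langle V(t_1)-\bar y,\xi\rangle\ge-\int\Pen\,d\xi-C\delta W_0$. Thus
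\begin{equation}\label{e4}
\tfrac12\|V(t_1)\|^2\ge K(t_1)-\Theta+\tfrac12\|V(t_1)-\xi\|^2-\int\Pen\,d\xi-C\delta W_0.
\end{equation}
Since $\|V(t_1)-\mathsf h\|^2\le2\|V(t_1)-\xi\|^2+2W_0$, the positive square in \eqref{e4} absorbs the error in \eqref{e1}. The theorem follows from \eqref{e1}--\eqref{e4} and $W(T)-W(t_1)=K(T)-K(t_1)$.\qed

\section{The equations for the filament}\label{s:curves}

\subsection{Material curves}
For $t_0\le t\le t_1$ let $\zeta=\kappa x/t$ and $\vartheta=\kappa\delta/t\le1/\mu$. We describe the filament by the graphs
\[
y=h(t,x,z)=\kappa^{-1}\big(\zeta+v(\tau,\zeta,z)\big),\qquad|z|\le2,
\]
and we define $w$ by $\pa_zv=-\vartheta w$. If $f=aF(z)g/w$ on this layer, with $g=g(\tau,\zeta,z)$, then
\[
f\,dx\,dy=(\Gamma/\kappa)F(z)\,g\,d\zeta\,dz.
\]
The graphs move with the fluid when $\pa_th+\pa_x(h^2/2-\phi(x,h))=0$. This condition and the conservation of mass read
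\begin{equation}\label{system}
\pa_\tau v+v=\pa_\zeta(\cP-v^2/2),\qquad\pa_\tau g=-\pa_\zeta((v+\cU)g).
\end{equation}
Here $\cP=\kappa^2\phi$ and $\cU=\kappa u_1$ are evaluated on the graph:
\begin{align*}
\cP&=\frac{2\mu\kappa}t\iint\big(G^-(\bar x,Y_-)+G^+(\bar x,Y_+)\big)F(z')g(\zeta',z')\,d\bar x\,dz',\\
\cU&=-\frac{2\mu}t\iint\big(\pa_YG^-(\bar x,Y_-)+\pa_YG^+(\bar x,Y_+)\big)F(z')g(\zeta',z')\,d\bar x\,dz',
\end{align*}
with $\zeta'=\zeta-\kappa\bar x/t$, $v'=v(\zeta',z')$ and
\[
Y_-=\bar x/t+(v-v')/\kappa,\qquad Y_+=(\zeta+\zeta'+v+v')/\kappa.
\]
Since $\pa_z\cP=\vartheta w\,\cU$, the function $w$ satisfies the same equation as $g$.

We split $\cP=\cM\langle g\rangle+\cP_1$, where $\langle g\rangle=\int Fg\,dz$ and the first term corresponds to $Y_\pm=0$. Thus $\cM$ is the Fourier multiplier $\mu\tanh(\kappa\eta/t)/\eta$ in $\zeta$.

\subsection{The functional setting}
For $\psi(\zeta,z)=\int\hat\psi(\eta,z)e^{i\eta\zeta}\,d\eta$ and $1\le R\le\log^2\delta$, let
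\[
\|\psi\|_R=\int e^{R|\eta|}\sup_{|z|\le2}|\hat\psi(\eta,z)|\,d\eta.
\]
We allow an atom at $\eta=0$, so that this is the norm of a Banach algebra with unit. From now on $\pa=\pa_\zeta$, and $\Pi$ is the projection onto $|\eta|\le\Lambda$. A quantity is called \emph{negligible} if it is $O(e^{-c\Lambda})$ for some $c>0$.

Let $\Xi(\zeta)=\delta\,\Xi_0(\zeta/\kappa\delta)$, where $\Xi_0$ is compactly supported, has the same Fourier decay as $\chi$, and is the identity on $[-2,2]$. Let $\chi_0^\flat,\chi_1^\flat,\Xi^\flat$ be the projections of $\chi_0,\chi_1,\Xi$ onto $|\eta|\le\Lambda-1$. The parts removed, and their derivatives, are negligible in $L^\infty$.

For $|\eta|\le2\Lambda$ we have $R|\eta|\le\frac c2(L|\eta|)^{1/2}$, with $c$ as in Section \ref{s:par}. Using also $\hat\chi\ge0$, $\chi(0)=1$ and $L/\kappa\delta=\delta^{1/4}$, we get
\begin{equation}\label{cutoffs}
\begin{gathered}
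\|\chi_0^\flat\|_R\le1+\delta,\qquad\|\chi_1^\flat\|_R\lesssim1,\qquad\|\pa\chi_0^\flat\|_R+\|\pa\chi_1^\flat\|_R\lesssim1/L,\\
\|(1-\chi_0^\flat)\chi_1^\flat\|_R\lesssim\delta^{1/4},\qquad\|\Xi^\flat\|_R\lesssim\delta,\qquad\|\pa\Xi^\flat\|_R\lesssim1/\kappa.
\end{gathered}
\end{equation}

We modify \eqref{system} in two ways. We replace $(\zeta+\zeta')/\kappa$ by $\Xi^\flat(\zeta)+\Xi^\flat(\zeta')$ in $Y_+$, and we apply $\Pi$ to the right-hand sides. The identity $\pa_z\cP=\vartheta w\,\cU$ is unaffected. Write
\[
v=-\vartheta z+\tilde v,\qquad g=\chi_0^\flat+\tilde g,\qquad w=1+\tilde w,\qquad\sU=(\tilde v,\tilde g,\tilde w),
\]
so that $\pa_z\tilde v=-\vartheta\tilde w$. The modified system is
\begin{equation}\label{trunc}
\begin{aligned}
\pa_\tau\tilde v+\tilde v&=\pa\cM\langle g\rangle-\Pi\pa(\tilde v^2/2-\vartheta z\tilde v)+Q_1,&Q_1&=\Pi\pa\cP_1,\\
\pa_\tau\tilde g&=-\Pi\pa(vg)+Q_2,&Q_2&=-\Pi\pa(\cU g),\\
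\pa_\tau\tilde w&=-\Pi\pa(vw)+Q_3,&Q_3&=-\Pi\pa(\cU w).
\end{aligned}
\end{equation}
The unknown has its spectrum in $[-\Lambda,\Lambda]$, and we measure it by $|\sU|_R=\mu^{-1}\|\tilde v\|_R+\|\tilde g\|_R+\|\tilde w\|_R$.

\begin{lemma}\label{kernel}
On the ball $|\sU|_R\le1/8$ we have $\|\cP_1\|_R\le C_p\delta$, $\|\cU\|_R\lesssim\mu/t$ and $\|Q_j\|_R\le\delta$. On the ball $|\sU|_R\le1/16$ the maps $Q_j$ are Lipschitz with constant $C\delta$.
\end{lemma}

The proof is in the Appendix. In particular, \eqref{trunc} is an ordinary differential equation in a Banach space. Its solutions continue as long as they stay in the smaller ball.

\section{Growth of the unstable mode}\label{s:growth}

\begin{proposition}\label{growth}
The solution of \eqref{trunc} with $\sU(\tau_0)=(0,\alpha(\tau_0)\chi_1^\flat\cos\zeta,0)$ exists on $[\tau_0,\tau_1]$. It satisfies $|\sU|_1\le1/16$ and $\int\|\pa v\|_{L^\infty}d\tau\lesssim1$. At $\tau=\tau_1$,
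\begin{equation}\label{final}
\|\tilde g-\theta\chi_1^\flat\cos\zeta\|_1\lesssim\theta^{3/2},\qquad\|\tilde v+Z\chi_1^\flat\sin\zeta\|_1\lesssim\theta^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
All time derivatives of norms are upper right derivatives.

\emph{Step 1. The filament without seed.} Let $\sU_0$ be the solution with zero data. Take $\bar R(\tau)=\log^2\delta-C_p(\tau-\tau_0)$, with $C_p$ large enough to absorb every term of \eqref{trunc} in which $\pa$ falls on the unknown. The symbol of $\pa\cM$ is bounded by $\mu$, and $\|\pa\cM\chi_0^\flat\|_{\bar R}\lesssim\mu\kappa/(tL)\le\delta$. By Lemma \ref{kernel} and \eqref{cutoffs},
\[
\frac d{d\tau}|\sU_0|_{\bar R}\le|\sU_0|_{\bar R}+C\delta.
\]
Since $t_1/t_0\le\delta^{-1/2}$, we get $|\sU_0|_{\bar R}\lesssim\delta^{1/2}$ on $[\tau_0,\tau_1]$. On this interval $\bar R\ge\frac12\log^2\delta$.

\emph{Step 2. A norm adapted to the growth rate.} Put
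\[
p_0=\frac{p^2}{2p+1},\qquad p_1=p-p_0,\qquad\tilde p(\eta)=p_0+p_1|\eta|,\qquad\Omega(\eta)=\mu^{-1}\min\{\tilde p(\eta),3p\}.
\]
Then $\tilde p(\tilde p+1)\ge\mu|\eta|$, because the right side is the tangent of the left side at $|\eta|=1$. Also $3p_1\ge p+1$. It follows that $\Omega$ is comparable to $1/p$ and that
\begin{equation}\label{symbol}
\mu\Omega\le\tilde p,\qquad|\eta|-\Omega\le\tilde p\,\Omega.
\end{equation}
With a large constant $C_1$, define
\[
B=\theta e^{-p_0(\tau_1-\tau)},\qquad\sigma=B^{1/2}+\delta^{1/4},\qquad\nu=C_1(p\sigma+\vartheta),\qquad R(\tau)=1+\int_\tau^{\tau_1}(p_1+\nu).
\]
For $\delta$ small we have $\int_{\tau_0}^{\tau_1}\nu\lesssim\theta^{1/2}$ and $R+1\le\bar R$. For a triple $\sE=(E_v,E_g,E_w)$ let
\[
\cN(\sE)=\|\Omega(\pa)E_v\|_{R}+\|E_g\|_R+\sigma\|E_w\|_R,\qquad\cN_1(\sE)=\cN(\pa\sE),
\]
where $\Omega(\pa)$ is the multiplier with symbol $\Omega$.

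Consider the linear system
\begin{equation}\label{linear}
\pa_\tau E_v+E_v=\pa\cM\langle E_g\rangle,\qquad\pa_\tau E_g=-\Pi\pa(\chi_0^\flat E_v),\qquad\pa_\tau E_w=-\pa E_v.
\end{equation}
By \eqref{symbol}, \eqref{cutoffs} and $\sigma'\le p_0\sigma$, its solutions satisfy
\begin{equation}\label{linest}
\cN'\le p_0\cN+(p_1+R')\cN_1+Cp\sigma(\cN+\cN_1).
\end{equation}
If a source is added to \eqref{linear}, its $\cN$-norm is added to the right side of \eqref{linest}.

\emph{Step 3. The mode.} Let $\sU_{\rm lin}=(-\alpha'\chi_1^\flat\sin\zeta,\ \alpha\chi_1^\flat\cos\zeta,\ 0)$. By \eqref{alpha}, $\alpha e^R\lesssim B$, so $(\cN+\cN_1)(\sU_{\rm lin})\lesssim B$. We claim that $\sU_{\rm lin}$ solves \eqref{linear} up to a source of $\cN$-norm $O(p\sigma B)$.

For the second and third equations this follows from \eqref{cutoffs} and from the weight $\sigma$. For the first one, the symbol of $\pa\cM$ is $i\mu\tanh(\kappa\eta/t)$, and $\kappa/t\ge\delta^{-1/2}$. The spectrum of $\chi_1^\flat e^{\pm i\zeta}$ is concentrated at distance $1/L$ from $\pm1$. Hence
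\begin{equation}\label{hilbert}
\|\pa\cM(\chi_1^\flat\cos\zeta)+\mu\chi_1^\flat\sin\zeta\|_R\le\delta e^R,
\end{equation}
and the claim follows from $\alpha''+\alpha'=\mu\alpha$.

\emph{Step 4. The error.} Let $\sE=\sU-\sU_0-\sU_{\rm lin}$, so that $\sE(\tau_0)=0$. Assume that $\cN(\sE)\le B$ up to some time. Then $\cN(\sU-\sU_0)\lesssim B$, and $|\sU|_R\lesssim B^{1/2}+\delta^{1/2}$ is small. The difference $\sU-\sU_0$ solves \eqref{linear} with sources of four kinds. We list the factor by which $(\cN+\cN_1)(\sU-\sU_0)$ is multiplied in their $\cN$-norm:
\begin{itemize}
\item transport by $\vartheta z$ gives $O(\vartheta)$;
\item terms that are quadratic in $\sU-\sU_0$ give $O(pB)$;
\item products of $\sU-\sU_0$ and $\sU_0$ give $C_p\delta^{1/2}$, by Step 1 and $R+1\le\bar R$;
\item the differences of the $Q_j$ give $O(\delta/\sigma)=O(\delta^{3/4})$, by Lemma \ref{kernel}.
\end{itemize}
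All these factors are $O(p\sigma+\vartheta)$. Since $R'=-p_1-\nu$, for $C_1$ large the terms containing $\cN_1(\sE)$ are absorbed, and
\[
\cN(\sE)'\le(p_0+\nu)\cN(\sE)+C\nu B.
\]
As $B'=p_0B$, this yields $\cN(\sE)\lesssim\theta^{1/2}B$, which closes the bootstrap for $p$ large.

At $\tau_1$ we have $R=1$ and $B=\theta$, and \eqref{final} follows. Finally, $\|\pa v\|_{L^\infty}\lesssim pB+\mu\delta^{1/2}$, whose integral is $O(1)$.
\end{proof}

\section{Main theorem}\label{s:main}

\subsection{The exact solution up to time $t_1$}
Let $f$ be the solution defined by \eqref{data}, and let $v,g,w$ be given by Proposition \ref{growth}.

\begin{proposition}\label{exact}
There is $\gamma(\tau,\zeta,z)\ge0$, supported in $|\zeta|\le2\kappa\delta$, such that $\gamma-g/w$ is negligible in $L^\infty$ for $|z|\le1$ and the following holds. If $\fa=aF(z)\gamma$ on the layer and $\fa=0$ elsewhere, then $f-\fa$ is negligible in $L^1\cap L^2$ for $t_0\le t\le t_1$. On this interval $\supp f\subset\{|y|\le3\delta\}$.
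\end{proposition}

\begin{proof}
The fluxes in \eqref{trunc} are bounded in $\|\cdot\|_1$ by a power of $\kappa$. So removing $\Pi$ changes the equations by terms that are negligible in $L^\infty$.

The kernel of $\cU$ has the Biot--Savart singularity and $g$ is bounded. The usual log-Lipschitz estimate gives
\[
|\cU(\zeta,z)-\cU(\zeta,z')|\lesssim(\mu/t)\,|z-z'|\log(\kappa^2/|z-z'|).
\]
Let $\cU^\sharp$ be the mollification of $\cU$ in $z$ at scale $e^{-\Lambda}$. Then $\cU^\sharp-\cU$ is negligible and $|\pa_z\cU^\sharp|\lesssim\mu\Lambda/t$. For $|z|\le1$ define $\gamma$ by
\[
\pa_\tau\gamma+(v+\cU^\sharp)\pa_\zeta\gamma=0,\qquad\gamma(\tau_0)=\gamma_0.
\]
Both first derivatives of $v+\cU^\sharp$ are $O(1)$ in $L^1_\tau L^\infty$. Hence $|\pa_\zeta\gamma|+|\pa_z\gamma|\lesssim1$, and $\gamma$ has the stated support. The quotient $g/w$ solves the same problem up to negligible errors, so $\gamma-g/w$ is negligible.

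For $|\zeta|\le2\kappa\delta$ the modification of $Y_+$ is negligible, and $g$ is negligible outside this interval. So on the support of $\fa$, the functions $\pa\cP$ and $\cU$ agree, up to negligible errors, with those generated by $\fa$. Therefore $\fa$ solves the Euler equation with a source that is negligible in $L^2$. Moreover $\fa(t_0)=f(t_0)$ and $|\nabla\fa|\lesssim at/\delta$, and the vertical sections of its support have length $O(\delta/t)$.

Let $u^*$ be the velocity generated by $f-\fa$. Since $\|u^*\|_{L^2_xL^\infty_y}\lesssim\|u^*\|_{H^1}\lesssim\|f-\fa\|_{L^2}$, we get
\[
\frac d{dt}\|f-\fa\|_{L^2}\le\|u^*\cdot\nabla\fa\|_{L^2}+O(e^{-c\Lambda})\lesssim a(t/\delta)^{1/2}\|f-\fa\|_{L^2}+e^{-c\Lambda}.
\]
The Gronwall exponent is $O(\mu\kappa^{1/2}\delta^{-3/4})=o(\Lambda)$. So the difference is negligible in $L^2$. It is also negligible in $L^1$, because the supports have bounded area.

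By interpolation with the $L^\infty$ bound on $f-\fa$, the velocity $u^*$ is negligible in $L^\infty$. The velocity of $\fa$ is $O(\Gamma t^{-1}\log t)$ by \eqref{sing}. Its time integral is much smaller than $\delta$, which gives the bound on the support.
\end{proof}

\subsection{Distance to the Couette flow}
For $0\le t\le t_0$ we use the rescaled profile $H(t,z,y)=f(t,\delta(z+ty),\delta y)$. It solves $\pa_tH+\nabla^\perp\psi\cdot\nabla H=0$, where
\[
\psi(z,y)=\iint G\big(\delta(z-z'+t(y-y'));\delta y,\delta y'\big)H(z',y')\,dz'\,dy'.
\]

\begin{lemma}\label{profile}
If $H$ is supported in $S=[-3,3]^2$, then for all $t\ge0$
\[
\|\nabla\psi\|_{C^1(S)}\lesssim\delta^{-1}(1+t)^{-1}\|H\|_{C^2},\qquad\|\nabla\psi\|_{H^s(S)}\lesssim\|H\|_{H^s}.
\]
\end{lemma}

The proof is in the Appendix.

\begin{theorem}\label{distance}
We have $\supp f(0)\subset[-3\delta,3\delta]^2$ and $\|f(0)\|_{H^s}\le C_p\delta^{100}$. Moreover $\supp f(t)\subset\{|y|\le3\delta\}$ for $0\le t\le t_0$.
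\end{theorem}

\begin{proof}
By \eqref{data}, $H(t_0)=aF(z)\gamma_0(\kappa\delta(y+z/t_0))$, which is supported in $[-2,2]^2$. By \eqref{alpha} and $p>2Ns$,
\[
\alpha(\tau_0)(\kappa\delta)^s\le C_p\delta^{p/2-Ns}\le1.
\]
Hence $\|H(t_0)\|_{H^s}\lesssim a$.

We go backward in time, assuming that $\supp H\subset S$ and $\|H\|_{H^s}\le a^{1/2}$. Then $\int\|\nabla\psi\|_{C^1(S)}dt\lesssim\delta^{-1}a^{1/2}\log t_0\ll1$. So the support stays in the interior of $S$, and $\|H\|_{C^1}\lesssim a$. The standard commutator estimate gives
\[
\Big|\frac d{dt}\|H\|_{H^s}\Big|\lesssim\|\nabla\psi\|_{C^1(S)}\|H\|_{H^s}+\|\nabla\psi\|_{H^s(S)}\|H\|_{C^1}\lesssim\big(\|\nabla\psi\|_{C^1(S)}+a\big)\|H\|_{H^s}.
\]
Since $at_0=2\mu^2$, we obtain $\|H\|_{H^s}\le C_pa$, which closes the bootstrap. Finally, $\|f(0)\|_{H^s}\le\delta^{1-s}\|H(0)\|_{H^s}$.
\end{proof}

\subsection{The energy gap}

\begin{theorem}\label{gap}
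There are $X_0$ and $\xi$ as in Theorem \ref{criterion} such that, at time $t_1$,
\[
W-\cW[X_0]-\Theta-\int\Pen\,d\xi\ge\frac{\delta^{3/4}}{2\mu}W_0.
\]
\end{theorem}

\begin{proof}
Multiply $\fa$ by a constant, negligibly close to $1$, so that it has mass $M$. By Proposition \ref{exact}, passing from $f$ to $\fa$ changes $K$, $W$, $q(m)$ and $P(m)$ by negligible amounts, uniformly in $m$. The same is then true of $\Pen(m)$, and of $\langle\bar y,\xi\rangle$ after an integration by parts. So we may work with $\fa$, and we omit negligible terms.

Put $E_*=\Gamma\kappa^{-3}$, so that $LE_*=\delta^{3/4}W_0/2\mu$. The mass per unit $\zeta$ is $(\Gamma/\kappa)n(\zeta)$, where $n=\langle\gamma w\rangle$. We may replace $n$ by $\langle g\rangle$ in the estimates.

\emph{Choice of $X_0$.} Let
\[
\Psi=\theta\chi_1(1+\cos\zeta)\ge0,\qquad n^0=n+\Psi''.
\]
Then $\Psi''=-\theta\chi_1\cos\zeta+O(\theta/L)$, also in the norm $\|\hat\cdot\|_{L^1}$. By \eqref{final}, $0\le n^0\le3/2$. Let $X_0(m)$ be $t_1/\kappa$ times the quantile function of $(\Gamma/\kappa)n^0$. It is $\frac{t_1}{2\Gamma}$-spread, and $|X_0|\le2\delta t_1$.

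We have $q(m)=\min_{x_0}\big(\int(x_0-x)_+\fa-mx_0\big)$, and the minimum is attained at $x_m$. The same formula for $q_{X_0}$ has an additional term, which is a positive multiple of $\Psi(\kappa x_0/t_1)$. Hence $\Phi\le0$, with equality whenever $\Psi$ vanishes at the cut. At all such cuts $\Pen(m)=0$.

\emph{Choice of $\xi$.} Let $I$ be the smallest interval containing $[-L,L]$ whose endpoints are odd multiples of $\pi$. On $I$, let $j(\zeta)$ be the multiple of $2\pi$ nearest to $\zeta$. Outside $I$, let $j(\zeta)=\zeta+\tilde v(\tau_1,\zeta,0)$. By \eqref{final}, $j$ is nondecreasing, and it increases only where $\Psi=0$.

Let $\xi=j/\kappa$, regarded as a function of $m$. Then $\int\Pen\,d\xi=0$. Also $|\xi-X_0/t_1|\lesssim1/\kappa$, so $\|\xi-X_0/t_1\|^2\lesssim\Gamma\delta\kappa^{-2}\ll W_0$. Thus the hypotheses of Theorem \ref{criterion} hold.

\emph{The kinetic term.} We have
\[
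\Theta=\frac12\int(y-\xi)^2\fa=\frac{E_*}2\iint(\zeta+v-j)^2Fg\,d\zeta\,dz.
\]
Outside $I$ we have $|\zeta+v-j|\lesssim\vartheta=\delta^{1/2}$, so this region contributes $O(\kappa\delta^2E_*)=o(LE_*)$. On $I$ we have $g=1+O(\theta)$ and $v=-Z\chi_1\sin\zeta+O(\theta^{1/2})$. The means over a period of $(\zeta-j)^2$, $(\zeta-j)\sin\zeta$ and $\sin^2\zeta$ are $\pi^2/3$, $1$ and $1/2$. Since $Z\int\chi=5$,
\begin{equation}\label{kin}
\Theta=LE_*\Big(\frac{\pi^2}3-5+\frac{Z^2}4\int\chi^2+O(\theta^{1/2})\Big).
\end{equation}

\emph{The potential term.} By Lemma \ref{kernel},
\[
W=\frac{E_*}2\int n\,\cM n+O(C_p\kappa\delta^2E_*),\qquad\cW[X_0]=\frac{E_*}2\int n^0\cM n^0.
\]
Moreover,
\[
\frac12\int\big(n\,\cM n-n^0\cM n^0\big)=\int\Psi'\,\pa\cM\big(n+\tfrac12\Psi''\big).
\]
By \eqref{final}, \eqref{hilbert} and the bound on $\pa\cM\chi_0^\flat$, the last factor is $-\frac12\mu\theta\chi_1\sin\zeta+O(\mu\theta^{3/2})$. The function $\Psi'=-\theta\chi_1\sin\zeta+O(\theta/L)$ is supported in $[-L,L]$, and $\mu\theta^2=Z^2(1+1/p)$. Therefore
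\begin{equation}\label{pot}
W-\cW[X_0]=LE_*\Big(\frac{Z^2}4\int\chi^2+O(\theta^{1/2})\Big).
\end{equation}
The terms in $Z^2$ cancel when we subtract \eqref{kin} from \eqref{pot}. Since $5-\pi^2/3>3/2$, the theorem follows for $p$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{distance}, $\omega_0=-f(0)$ has the required size and support when $\delta$ is small. By that theorem and Proposition \ref{exact}, $T_\ep>t_1$. For $t_1<T<T_\ep$, Theorems \ref{criterion} and \ref{gap} give
\[
W(T)\ge\Big(\frac{\delta^{3/4}}{2\mu}-C\delta\Big)W_0>0.
\]
On $[0,t_1]$ the function $W$ is continuous and positive. This proves the bound in $L^2$.

Finally, $2W\le M\|\phi\|_{L^\infty}$. On each horizontal line $\phi\ge0$ has slope at most $\|u_2\|_{L^\infty}$, and its integral is at most $M\int U=M/2$. Hence $\|\phi\|_{L^\infty}^2\le M\|u_2\|_{L^\infty}$, and $\|u_2\|_{L^\infty}\ge4W^2/M^3$.
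\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{kernel}]
We allow $\sU$ to be complex. Fix $\bar x$ and $\bar z=z-z'$, and regard the integrands as elements of the algebra of functions of $(\zeta,z)$, with $z$ restricted by $|z-\bar z|\le1$. Translations in $\zeta$ are isometries. Put $y_0=-\delta\bar z/t$ and $\varsigma=2\mu\Lambda/t\ll1$. Using $\pa_z\tilde v=-\vartheta\tilde w$ and $\|\pa\tilde v\|_R\le\Lambda\mu$, we find
\[
\|Y_--y_0\|_R\le|y_0|/8+\varsigma|\bar x|.
\]
The contribution of $G^-$ to $\cP_1$ has kernel
\[
G_1(\bar x,Y)=G^-(\bar x,Y)-U(\bar x)=-\frac1{4\pi}\log\Big(1+\frac{\sin^2(\pi Y/4)}{\sinh^2(\pi\bar x/4)}\Big).
\]
If $|\bar x|\ge8|y_0|$, then $\|Y_-\|_R\le|\bar x|/4$. Expanding in power series at $Y=0$,
\[
\|G_1\|_R\lesssim e^{-|\bar x|}\big(|y_0/\bar x|+\varsigma\big)^2,\qquad\|\pa_YG_1\|_R\lesssim e^{-|\bar x|}\big(|y_0|/\bar x^2+\varsigma/|\bar x|\big).
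\]
If $|\bar x|\le8|y_0|$, then $\|Y_--y_0\|_R\le|y_0|/4$. The function $G_1$ is holomorphic in $|Y-y_0|<|y_0|/2$, and expanding at $y_0$ gives
\[
\|G_1\|_R\lesssim\log(2+|y_0/\bar x|),\qquad\|\pa_YG_1\|_R\lesssim1/|y_0|.
\]
We integrate in $\bar x$ and $\bar z$. The contribution of $G^-$ to $\cP_1$ is $O(\mu\kappa t^{-1}(\delta/t+\varsigma^2))$, and its contribution to $\cU$ is $O(\mu/t)$. Recall that $t\ge\kappa\delta$ and that $\Pi\pa$ has norm at most $\Lambda$. So the resulting terms in the $Q_j$ are at most $C_p\delta^{-3}\kappa^{-1/5}\le\delta^{10}$.

For the other part, $\|Y_+\|_R\lesssim\delta$ by \eqref{cutoffs}, and $G^+(\bar x,Y)$ vanishes to second order at $Y=0$. Thus $G^+$ and $\pa_xG^+$ have norm $O(\delta^2e^{-|\bar x|})$, and $\pa_YG^+$ has norm $O(\delta e^{-|\bar x|})$. This contributes $O(\mu\delta)$ to $\cP_1$ and $O(\mu/t)$ to $\cU$. To estimate its contribution to $\pa\cP_1$ we use $\zeta'$ as the variable of integration, so that $\pa$ falls on the kernel. The result is $O(\mu\delta^2+\mu^2\Lambda/\kappa)=o(\delta)$.

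This proves the bounds. All the maps are holomorphic in $\sU$, so the Lipschitz estimate follows from Cauchy's inequality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{profile}]
Write $\psi=\mathcal GH$, $\bar y=y-y'$ and $x=z-z'+t\bar y$. The part of $\mathcal G$ that comes from $G^-$ is a convolution. For the part that comes from $G^+$, moving a derivative onto $H$ produces commutators with kernels $(2\delta)^j\pa_Y^jG^+=O(\delta^je^{-\delta|x|})$.

By \eqref{sharp}, all these kernels have integral $O(\delta^{-1}(1+t)^{-1})$ over $S$. This gives the first estimate. The commutators are bounded on $L^2(S)$. So for the second estimate it suffices to show that $\nabla\mathcal G$ is bounded on $L^2(S)$.

The kernel of $\nabla\mathcal G$ is the sum of a term $O(|(x,\bar y)|^{-1})$ and, in the second component, of
\[
t\delta\,(\pa_xG)(\delta x;\delta y,\delta y')=-\frac t{2\pi}e^{-\delta^2x^2}\frac x{x^2+\bar y^2}+O(t\delta e^{-\delta|x|}).
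\]
Both error terms satisfy Schur's test uniformly in $t$ and $\delta$. For fixed $z-z'\ne0$, the main term is a convolution kernel in $\bar y$, and
\[
\frac{tx}{x^2+\bar y^2}=\operatorname{Re}\Big(\frac t{t+i}\cdot\frac1{\bar y+(z-z')/(t+i)}\Big).
\]
The Fourier transform of this function of $\bar y$ is bounded by $2\pi$. Multiplication by the Gaussian preserves this bound. So the convolution is bounded on $L^2_y$, uniformly in $z-z'$, and we conclude by integrating in $z'\in[-3,3]$.
\end{proof}

\end{document}
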